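\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\CP}{\cat{CP}}
\newcommand{\qRel}{\cat{qRel}}
\newcommand{\FHilb}{\cat{FHilb}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jb}{{\bar\jmath}}
\newcommand{\ib}{{\bar\imath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Reversible Effects Are Quantum Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
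Frobenius monads model effects in reversible computing. We determine what these effects are for probabilistic quantum computation, that is, for completely positive maps between finite-dimensional C*-algebras. Every Frobenius monad is a writer monad up to complex conjugation. The special strong ones correspond exactly to finite quantum groupoids (weak Hopf C*-algebras) with a probability distribution on the objects of each component, and every unitary fusion category arises from one. Their Frobenius--Eilenberg--Moore algebras are the actions of the quantum groupoid, and the commutative ones correspond to ordinary finite groupoids. This solves a classification problem of Heunen, Vicary and Wester. For nondeterministic quantum computation, we prove that special Frobenius monoids in the category of quantum relations are exactly discrete quantum groupoids.
\end{abstract}
\maketitle

\section{Introduction}

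A monad describes how to add an effect to a pure programming language. If programs can be run backwards, they form a dagger category, and only some monads keep them reversible. Heunen and Karvonen identified these as the \emph{Frobenius monads}~\cite{hk15,hk16}: those whose multiplication $m$ and its reverse $\delta=m^\dag$ obey the \emph{Frobenius law}
\begin{equation}\label{eq:frobenius}
 (1\otimes m)(\delta\otimes 1)=\delta m=(m\otimes 1)(1\otimes\delta).
\end{equation}
This tests whether a given effect is reversible, but does not say which reversible effects exist. They asked for more examples, and left probabilistic computation open.

The standard semantics that covers both probabilistic and quantum computation is the dagger category $\CP$ of finite-dimensional C*-algebras and completely positive maps~\cite{chk}. As usual, one tries to classify the \emph{special} Frobenius structures, those with $m\delta=1$. Two extreme cases are known. On commutative algebras, special Frobenius monoids in $\CP$ come from finite groupoids~\cite{hvw}. On full matrix algebras they come from Frobenius monoids of pure quantum theory; this is Gogioso's answer~\cite{gogioso} to a question of Heunen and Boixo~\cite{hb}. Such monoids are the objects of the 2-category of mixed states of Heunen, Vicary and Wester, whose classification is the first open problem listed in~\cite{hvw}.

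This article gives the complete answer. The special Frobenius monoids on a C*-algebra $B$ are precisely those of the form
\[
 \delta(x)=(h\otimes h)\,\Delta(h^{-1}x),
\]
where $\Delta$ makes $B$ a \emph{quantum groupoid}, or weak Hopf C*-algebra~\cite{bns}, and $h$ is an explicit central element built from quantum dimensions and a probability distribution. Thus three equations between completely positive maps (associativity, unitality and speciality) force an antipode and a unitary multifusion category to exist. After preparations in Sections~\ref{sec:cp} and~\ref{sec:groupoids}, we proceed as follows.
\begin{itemize}
\item Section~\ref{sec:nondeterminism} treats nondeterminism. Special Frobenius monoids in the category of quantum relations are exactly the discrete quantum groupoids, finite or not (Theorem~\ref{thm:qrel}). So the groupoids of~\cite{hcc} and the C*-algebras of~\cite{vicary}, the two running examples of~\cite{hk15}, are instances of a single notion, as are discrete quantum groups.
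\item Section~\ref{sec:probability} adds probabilities. Every finite nondeterministic structure lifts to $\CP$, and the only freedom is a probability distribution on the objects of each connected component (Theorem~\ref{thm:main}).
\item Section~\ref{sec:monads} passes from monoids to monads without assuming a strength. Every Frobenius monad on $\CP$ has the form $A\mapsto (A\otimes B_+)\oplus(A^\op\otimes B_-)$. The special ones are classified by quantum groupoids with a conjugation (Theorem~\ref{thm:monads}).
\item Section~\ref{sec:fem} identifies the handlers of the strong effects. Their Frobenius--Eilenberg--Moore category consists of actions of the quantum groupoid and covariant completely positive maps (Theorem~\ref{thm:fem}). Section~\ref{sec:measurement} classifies the commutative effects, which generalize quantum measurement (Theorem~\ref{thm:commutative}).
\end{itemize}

Several ingredients are due to others. Describing quantum groupoids by their representations goes back to~\cite{bs,hayashi,szlachanyi}. The monoid that we attach to a quantum groupoid is a concrete form of the Longo--Rehren algebra~\cite{longorehren}. Convolution products and channels built from weak Hopf algebras also appear in~\cite{double,mpo}. Our contribution is the converse, that there are no other examples. Discrete quantum groups have been characterized through quantum relations by Vaes, Kornell and Chirvasitu~\cite{kornell:structures,ck}. They start from a monoid whose multiplication and unit are functions, which excludes groupoids, and do not use the Frobenius law.

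\section{Completely positive maps}\label{sec:cp}

We use the terminology of~\cite{hk15}. A \emph{Frobenius monoid} is a monoid $(B,m,u)$ in a monoidal dagger category that satisfies~\eqref{eq:frobenius}, where always $\delta=m^\dag$. Equality of any two of the three expressions suffices~\cite[Section~3]{hk15}. Composing with units gives
\begin{equation}\label{eq:rotation}
 \delta=(m\otimes 1)(1\otimes\delta u)=(1\otimes m)(\delta u\otimes 1),
 \qquad (1\otimes u^\dag m)(\delta u\otimes 1)=1.
\end{equation}
A \emph{Frobenius monad} is a Frobenius monoid in the category of dagger endofunctors. Those with a unitary strength are the writer monads $-\otimes B$ of Frobenius monoids, and this equivalence respects speciality and commutativity~\cite[Section~4]{hk15}. An algebra $a\colon A\otimes B\to A$ is a \emph{Frobenius--Eilenberg--Moore algebra}, or \emph{FEM-algebra}, when
\begin{equation}\label{eq:fem}
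 (1\otimes m)(a^\dag\otimes 1)=(a\otimes 1)(1\otimes\delta).
\end{equation}

We work in two symmetric monoidal dagger categories. Write $L(H,K)$ for the operators between Hilbert spaces, and $v^*$ for the adjoint of an operator.

\begin{definition}
The objects of $\CP$ are finite-dimensional C*-algebras $\bigoplus_k L(H_k)$, whose summands we call \emph{blocks}. Morphisms are completely positive maps. The dagger is the adjoint for the inner product $\sum_k\Tr(x_k^*y_k)$, and the tensor product is the usual one.
\end{definition}

This is the category $\mathrm{CP}^*[\FHilb]$ of~\cite{chk}. It has a faithful monoidal dagger functor to the category $\FHilb$ of finite-dimensional Hilbert spaces, and contains all stochastic matrices and quantum channels. Taking instead Bayesian inversion with respect to faithful states $\rho$ as the dagger gives an equivalent dagger category, by way of the maps $x\mapsto\rho^{1/4}x\rho^{1/4}$.

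\begin{definition}[\cite{weaver,kornell:sets}]
The objects of $\qRel$ are families $(H_k)$, of any size, of nonzero finite-dimensional Hilbert spaces. A morphism $V\colon(H_k)\to(K_p)$, or \emph{quantum relation}, is a family of subspaces $V_p^k\subseteq L(H_k,K_p)$. Composites and tensor products are spans of composites and tensor products of operators, and the dagger takes adjoints. The identity is $\C1$ on the diagonal and zero elsewhere.
\end{definition}

The \emph{support} of a completely positive map is the quantum relation spanned, block by block, by its Kraus operators. It is independent of their choice, and defines a symmetric monoidal dagger functor $\CP\to\qRel$; see~\cite{verdon}. Intuitively, it remembers what is possible and forgets how likely it is.

Speciality says that $\delta$ is an isometry, so we begin by describing isometries. The first part below is standard, and for full matrix algebras the second is in~\cite{gogioso}. Our $*$-homomorphisms need not be unital.

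\begin{lemma}\label{lem:isometries}
\leavevmode
\begin{enumerate}[(i)]
\item Isometries $V\colon(H_k)\to(K_p)$ in $\qRel$ correspond to injective normal $*$-homomorphisms $\pi\colon\prod L(H_k)\to\prod L(K_p)$, by $V_p^k=\{v\mid \pi(x)v=vx\text{ for all }x\}$. This respects composition and tensor products. Each $V_p^k$ is a Hilbert space under $v^*w=\langle v,w\rangle1$.
\item Suppose the families are finite. If $z=z\pi(1)$ is positive and commutes with the image of $\pi$, then $f(x)=z\pi(x)$ is completely positive, and $f^\dag f$ acts on block $k$ as the scalar $\sum_p\Tr(z^2|_{V_p^k})$. Every isometry $f$ in $\CP$ has this form, with $V$ its support, and with $z=f(1)$ invertible on each $V_p^k$.
\item Unitaries in $\CP$ are $*$-isomorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
The equation $V^\dag V=1$ says that for $v\in V_p^k$ and $w\in V_p^l$ the product $v^*w$ is a scalar if $k=l$ and zero otherwise, and that for each $k$ some $V_p^k$ is nonzero. Put $\pi(x)_p=\sum_{k,n}v_nx_kv_n^*$, for orthonormal bases $(v_n)$ of the spaces $V_p^k$. Decomposing a representation into irreducible ones inverts this construction, and the formula shows compatibility with composites and tensor products. This is (i).

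For $z$ as in (ii), choose the $v_n$ with $zv_n=\zeta_nv_n$. Then $f(x)_p=\sum\zeta_nv_nx_kv_n^*$, which gives complete positivity and the value of $f^\dag f$. Conversely, the support $V$ of an isometry $f$ is an isometry. Expanding Kraus operators in an orthonormal basis of $V_p^k$ gives a positive definite matrix of coefficients, and diagonalizing it brings $f$ into this form. If $f$ is unitary, $\pi$ is bijective by dimension. Then for each $k$ there is just one $v_n$, and so $z=1$.
\end{proof}

Longo and Roberts observed that in a C*-category speciality implies the Frobenius law~\cite{longoroberts}; see also~\cite[Section~3.1]{bklr}. We need the following sharpening of their argument.

\begin{lemma}\label{lem:contraction}
Let $(B,m,u)$ be a monoid in $\FHilb$ with $m\delta=1$. For an algebra $a\colon A\otimes B\to A$, the conditions~\eqref{eq:fem}, $aa^\dag=1$, and $\|a\|\le1$ are equivalent. In particular, $B$ is a Frobenius monoid.
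\end{lemma}
\begin{proof}
Composing~\eqref{eq:fem} with $1\otimes u$ gives $a^\dag=(a\otimes1)(1\otimes\delta u)$. Hence $aa^\dag=a(1\otimes m\delta u)=1$, which implies $\|a\|\le1$.

Now suppose $\|a\|\le1$. For operators $f$ on $A\otimes B$ put $\Phi(f)=(1\otimes m)(f\otimes1)(1\otimes\delta)$. This map is positive, and $\Phi^2=\Phi$ by associativity and speciality. It is faithful: $\Phi(f^\dag f)=0$ gives $(f\otimes1)(1\otimes\delta)=0$, and then $f=0$ by unitality. Put $P=a^\dag a$ and $X=(1\otimes m)(a^\dag\otimes1)-P$. Since $(1\otimes m)(a^\dag\otimes1)a^\dag=(1\otimes m\delta)a^\dag=a^\dag$, we have $XX^\dag=\Phi(P)-2P+P^2$. Therefore
\[
 \Phi(XX^\dag)+\Phi(P-P^2)=0.
\]
Both arguments are positive, so $X=0$. Thus the left side of~\eqref{eq:fem} is self-adjoint, and the right side is its dagger. For the last claim take $a=m$.
\end{proof}

\section{Quantum groupoids}\label{sec:groupoids}

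A groupoid is a set with a partial multiplication. In its quantum version the set becomes an algebra $M=\prod_{j\in J}L(H_j)$, with each $H_j$ nonzero and finite-dimensional. The multiplication becomes a normal $*$-homomorphism $\Delta\colon M\to M\mathbin{\bar\otimes}M$ with $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$. Write $\Delta^2$ for this composite, and think of $E=\Delta(1)$ as the set of composable pairs.

By a \emph{representation} we mean a finite direct sum of the $H_j$. For representations $X$ and $Y$, the algebra $M$ acts through $\Delta$ on $X\boxtimes Y=E(X\otimes Y)$, and this product is associative. We extend maps defined on $X\boxtimes Y$ by zero to $X\otimes Y$, and write
\[
 V_{ij}^k=\Hom(H_k,H_i\boxtimes H_j),\qquad N_{ij}^k=\dim V_{ij}^k
\]
for the spaces of intertwiners and their dimensions.

\begin{definition}\label{def:groupoid}
The pair $(M,\Delta)$ is a \emph{(discrete) quantum groupoid} when the following hold.
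\begin{enumerate}[(Q1)]
\item $(1\otimes E)(E\otimes1)=\Delta^2(1)$.
\item There are a set $O\subseteq J$ of \emph{objects}, functions $s,t\colon J\to O$, and vectors $\xi_a\in H_a$ for $a\in O$, with the following property. The space $H_a\boxtimes H_j$ is zero unless $a=s(j)$, and then $\xi_a^*\otimes1$ restricts to a unitary intertwiner $\lambda\colon H_a\boxtimes H_j\to H_j$. Likewise $H_j\boxtimes H_a$ is zero unless $a=t(j)$, and then $1\otimes\xi_a^*$ restricts to a unitary intertwiner $\rho\colon H_j\boxtimes H_a\to H_j$.
\item For each $j$ there are $\jb\in J$ and vectors $c\in V_{j\jb}^{s(j)}\xi_{s(j)}$ and $c'\in V_{\jb j}^{t(j)}\xi_{t(j)}$ with $(1\otimes c'^*)(c\otimes1)=1$ and $(c'^*\otimes1)(1\otimes c)=1$.
\end{enumerate}
It is \emph{finite} when $J$ is.
\end{definition}

By (Q2), $N_{ij}^k$ vanishes unless $s(k)=s(i)$, $t(i)=s(j)$ and $t(j)=t(k)$, and the representations form a C*-2-category with objects $O$ and identities $H_a$. For intertwiners $f\colon X\to Y\boxtimes Z$ and $g\colon Z\boxtimes W\to U$, axiom (Q1) gives
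\begin{equation}\label{eq:zigzag}
 (1\otimes g)(f\otimes1)=(1\otimes g)\Delta^2(1)(f\otimes1)=(1\boxtimes g)(f\boxtimes1),
\end{equation}
and similarly for the mirror image. So (Q3) says precisely that every $H_j$ has a dual in this 2-category. In particular $N_{ij}^k=N_{k\jb}^i=N_{\ib k}^j$.

In the finite case the representations form a unitary multifusion category, and our definition agrees with the usual one. Recall from~\cite{bns} that $(M,\Delta)$, with $M$ finite-dimensional, is a \emph{weak Hopf C*-algebra} when it satisfies (Q1) and has a counit $\varepsilon$ and a linear map $S$ such that, in Sweedler notation,
\begin{equation}\label{eq:weakhopf}
\begin{gathered}
 \varepsilon(xyz)=\varepsilon(xy_1)\varepsilon(y_2z)=\varepsilon(xy_2)\varepsilon(y_1z),\\
 x_1S(x_2)=\varepsilon(1_1x)1_2,\qquad S(x_1)x_2=1_1\varepsilon(x1_2),\qquad S(x_1)x_2S(x_3)=S(x).
\end{gathered}
\end{equation}

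\begin{proposition}\label{prop:weakhopf}
Finite quantum groupoids are exactly weak Hopf C*-algebras. The counit is $\varepsilon(x)=\sum_{a\in O}\xi_a^*x\xi_a$.
\end{proposition}
\begin{proof}
This is a form of the reconstruction theorem of~\cite{hayashi,szlachanyi}. We verify it in Lemmas~\ref{lem:tohopf} and~\ref{lem:fromhopf} in the Appendix.
\end{proof}

\begin{example}
If all $H_j$ are one-dimensional, then $H_i\boxtimes H_j$ is zero or some $H_k$, so $J$ carries a partial multiplication. Axiom (Q1) says that $ijk$ is defined when $ij$ and $jk$ are, (Q2) gives identities, and (Q3) gives inverses. These are the ordinary groupoids. If instead $J\neq\emptyset$ and $E=1$, there is a single object, and we obtain a rigid C*-tensor category with a unitary fibre functor. These are the discrete quantum groups~\cite{woronowicz}.
\end{example}

\begin{example}\label{ex:fusion}
Every unitary fusion category is the category of representations of a finite quantum groupoid, by Hayashi's construction~\cite{hayashi}. Let $J$ be its set of simple objects, and put $H_j=\bigoplus_{k,l}\Hom(k,j\otimes l)$. The projection $E$ matches the two middle labels, and $\xi$ is the sum of the identities. The Fibonacci category gives $M=\M_2\oplus\M_3$.
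\end{example}

\section{Nondeterministic effects}\label{sec:nondeterminism}

This section derives all the axioms of a quantum groupoid from those of a special Frobenius monoid. Together with~\cite[Section~4]{hk15}, this classifies special strong Frobenius monads on $\qRel$.

\begin{theorem}\label{thm:qrel}
Special Frobenius monoids on $(H_j)_{j\in J}$ in $\qRel$ correspond bijectively to quantum groupoid structures $\Delta$ on $\prod_j L(H_j)$. The comultiplication consists of the spaces $V_{ij}^k$, and the unit of the lines $\C\xi_a$.
\end{theorem}
\begin{proof}
Let $(m,u)$ be a special Frobenius monoid. By Lemma~\ref{lem:isometries}, $\delta$ consists of the spaces $V_{ij}^k$ of a unique coassociative $\Delta$. The components of $\delta m$ are then the full spaces of intertwiners, so the Frobenius law reads
\begin{equation}\label{eq:span}
 \sum_n\big(1\otimes (V_{nj}^l)^*\big)(V_{kn}^i\otimes1)=\Hom(H_i\boxtimes H_j,H_k\boxtimes H_l).
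\end{equation}
On each block, $(1\otimes E)(E\otimes1)$ is a sum of operators $(1\otimes v)\big[(1\otimes v^*)(w\otimes1)\big](w^*\otimes1)$ with $v\in V_{nj}^l$ and $w\in V_{kn}^i$. By~\eqref{eq:span} the bracket has range in $H_k\boxtimes H_l$, which $1\otimes v$ maps into the range of $\Delta^2(1)$. As $\Delta^2(1)$ lies below both $1\otimes E$ and $E\otimes1$, we get
$(1\otimes E)(E\otimes1)=\Delta^2(1)(1\otimes E)(E\otimes1)=\Delta^2(1)$. This is (Q1).

Next we find duals. Write $U_a\subseteq H_a$ for the components of $u$, and put $O=\{a\mid U_a\ne0\}$. The components of $\delta u$ are
\[
 K_{jl}=\sum_aV_{jl}^aU_a\subseteq H_j\otimes H_l,\qquad\text{with}\quad \dim K_{jl}=\sum_aN_{jl}^a\dim U_a .
\]
Choose orthonormal bases and view their elements as matrices. Then $(1\otimes c'^*)(c\otimes1)$ is the product $c\,\overline{c'}$, where the bar conjugates entries. By the last equation of~\eqref{eq:rotation}, $\sum_lK_{jl}\overline{K_{lk}}$ is $\C1$ if $j=k$ and zero otherwise. So for each $j$ there are an index $\jb$ and matrices $c\in K_{j\jb}$ and $c'\in K_{\jb j}$ with $c\,\overline{c'}=1$. Now $\overline{c'}c$ is a nonzero idempotent and also a scalar, so it equals $1$. For any $e\in K_{jl}$, the product $\overline{c'}e$ is a scalar if $l=\jb$ and zero otherwise, and $e=c\,\overline{c'}e$. Hence
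\[
 K_{j\jb}=\C c,\qquad K_{jl}=0\quad\text{for }l\ne\jb .
\]
Since $K_{\jb j}\ne0$, the map $j\mapsto\jb$ is an involution.

We can now find identities. The first equation of~\eqref{eq:rotation} says that $v\mapsto(v^*\otimes1)(1\otimes c)$ maps $V_{ij}^k$ onto $V_{k\jb}^i$. This map is injective because $c$ is invertible. So $N_{ij}^k=N_{k\jb}^i$, and
\[
 \sum_aN_{aj}^k\dim U_a=\sum_aN_{k\jb}^a\dim U_a=\dim K_{k\jb},
\]
which is $1$ if $j=k$ and $0$ otherwise. Therefore there is a unique $a=s(j)$ in $O$ with $H_a\boxtimes H_j\ne0$, and it has $H_a\boxtimes H_j\cong H_j$ and $\dim U_a=1$. The mirror argument gives $t$. For $a\in O$ and $b=s(a)$ we have $t(b)=a$, and so $H_a\cong H_b\boxtimes H_a\cong H_b$. Thus $s(a)=a=t(a)$, and $U_a$ is spanned by a vector $\xi_a$.

The unit law now says that $\xi_a^*\otimes1$ and $1\otimes\xi_a^*$ restrict to invertible intertwiners $\lambda$ and $\rho$ as in (Q2). It remains to make them unitary. For a unit vector $w\in V_{aa}^a$, the scalars $(\xi_a^*\otimes1)w$ and $(1\otimes\xi_a^*)w$ are nonzero, and composing with $\xi_a^*$ shows that they are equal. Rescale $\xi_a$ so that both are $1$. Then $\xi_a^*\otimes1$ is isometric on $H_a\boxtimes H_a$, and hence on $H_a\boxtimes X$ for $X=H_a\boxtimes H_j$. When $a=s(j)$ this $X$ is unitarily equivalent to $H_j$, so $\lambda$ is unitary. The same goes for $\rho$. This proves (Q2), and the vectors $c$ and $c'$ above witness (Q3).

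Conversely, let $\Delta$ be a quantum groupoid, and define $\delta$ and $u$ as stated. By (Q2) the unit laws hold and $\Delta$ is injective, so Lemma~\ref{lem:isometries} gives speciality and associativity. In~\eqref{eq:span} the left side is contained in the right by~\eqref{eq:zigzag}. Using the dual of $H_k$, any intertwiner on the right can be written as $(1\boxtimes g)(f\boxtimes1)$, with $f\colon H_i\to H_k\boxtimes Z$ and $g\colon Z\boxtimes H_j\to H_l$ for $Z=H_{\bar k}\boxtimes H_i$. Decomposing $Z$ into irreducible representations shows that it lies in the left side.

The two constructions are mutually inverse because $\delta$ and $\Delta$ determine each other, and a monoid has only one unit.
\end{proof}

In particular, $\Delta$ determines $O$, $s$ and $t$, and each $\xi_a$ up to a phase.

Restricting to products of matrix algebras lost nothing. Quantum relations can be defined for any von Neumann algebra $M\subseteq L(H)$, using weak*-closed spans, with the commutant $M'$ as the identity~\cite{weaver}. If $M$ carries a Frobenius monoid, then~\eqref{eq:rotation} makes $M'$ the closed span of operators $(1\otimes c'^*)(c\otimes1)$ with $c,c'\in H\otimes H$. These are compact. So the finite-rank projections in $M'$ have supremum $1$, and $M$ is a product of matrix algebras.

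\section{Probabilistic effects}\label{sec:probability}

The support of a special Frobenius monoid in $\CP$ is a finite quantum groupoid by Theorem~\ref{thm:qrel}. This section finds all ways to put the probabilities back.

Fix a finite quantum groupoid $(B,\Delta)$. Two objects lie in the same \emph{component} when they are $s(j)$ and $t(j)$ for some $j$. We use the \emph{quantum dimensions} of~\cite{longoroberts} and~\cite[Section~3]{bs}. These are numbers $d_j>0$ with $d_\jb=d_j$, with $d_a=1$ for $a\in O$, and with $d_id_j=\sum_kN_{ij}^kd_k$ whenever $t(i)=s(j)$.

\begin{lemma}\label{lem:dimension}
For objects $a$ and $b$ in one component, the number $D=\sum_{s(i)=a,\,t(i)=b}d_i^2$ depends only on the component. If $s(k)$ and $b$ lie in this component, then
\[
 \sum_{i,j\,:\,t(i)=b}N_{ij}^kd_id_j=Dd_k .
\]
\end{lemma}
\begin{proof}
Call the number $D_{ab}$ for now, and let $a=s(k)$ and $c=t(k)$. Summing first over $j$, using $N_{ij}^k=N_{\ib k}^j$, the left side equals $D_{ab}d_k$. Summing first over $i$, it equals $D_{bc}d_k$. So $D_{ab}=D_{bc}$ for all $a,b,c$ in the component. Applying this twice shows that $D_{ab}$ is constant.
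\end{proof}

\begin{definition}
A \emph{weight} is a function $p\colon O\to(0,1]$ that sums to $1$ on each component. It determines a central element $h\in B$, equal on block $j$ to
\[
 h_j=\sqrt{p_{t(j)}\,d_j/D},
\]
where $D$ belongs to the component of $t(j)$.
\end{definition}

\begin{theorem}\label{thm:main}
Special Frobenius monoids on an object $B$ of $\CP$ correspond bijectively to pairs $(\Delta,p)$ of a weak Hopf C*-algebra structure on $B$ and a weight, by
\[
 \delta(x)=(h\otimes h)\,\Delta(h^{-1}x),\qquad u^\dag(x)=\varepsilon(h^{-1}x).
\]
\end{theorem}
\begin{proof}
Given $(\Delta,p)$, these maps are completely positive. They form a comonoid, because they are $\Delta$ and $\varepsilon$ transported along $x\mapsto hx$. We have $\delta(x)=z\Delta(x)$, where $z$ acts on $V_{ij}^k$ as the scalar
\begin{equation}\label{eq:z}
 h_ih_j/h_k=h_b\sqrt{d_id_j/d_k},\qquad b=t(i).
\end{equation}
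Since $h_b^2=p_b/D$, Lemma~\ref{lem:dimension} gives
\begin{equation}\label{eq:p}
 \sum_{i,j\,:\,t(i)=b}\Tr(z^2|_{V_{ij}^k})=p_b
\end{equation}
for $b$ in the component of $s(k)$. Summing over $b$ shows that $\delta$ is an isometry, by Lemma~\ref{lem:isometries}. The Frobenius law follows from Lemma~\ref{lem:contraction}. We recover $\Delta$ from the support of $\delta$, and $p$ from~\eqref{eq:p}, so the assignment is injective.

For surjectivity, let $(m,u)$ be any special Frobenius monoid on $B$. Its support is a quantum groupoid $\Delta$. Thus $\delta(x)=z\Delta(x)$ with $z$ positive definite on each $V_{ij}^k$, and $u=\sum_b\tau_b^{-1}\xi_b\xi_b^*$ for some numbers $\tau_b>0$. Evaluating coassociativity at $1$ gives
\begin{equation}\label{eq:cocycle}
 (z\otimes1)\,(\Delta\otimes\id)(z)=(1\otimes z)\,(\id\otimes\Delta)(z).
\end{equation}
Fix $i,j,k$ with $V_{ij}^k\ne0$, and put $b=t(i)=s(j)$. We will show that the operator $z/\tau_b$ on $V_{ij}^k$ depends on $\Delta$ only.

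The line $V_{ib}^i$ is spanned by $\rho^*=E(1\otimes\xi_b)$, and the unit law gives $z\rho^*=\tau_b\rho^*$. Choose a unit vector $r$ in the line $V_{j\jb}^b$, and write $zr=\gamma r$. For $v\in V_{ij}^k$ put
\[
 v^\flat=(v^*\otimes1)(1\otimes r\xi_b)=(v^*\otimes1)(1\otimes r)\rho^*\in V_{k\jb}^i,
\]
where we used~\eqref{eq:zigzag}. By (Q3) the antilinear map $v\mapsto v^\flat$ is injective. Let $(v_n)$ be an orthonormal basis of $V_{ij}^k$ with $zv_n=\zeta_nv_n$. We compute $zv_n^\flat$ in two ways.

First, multiply~\eqref{eq:cocycle} by $v_n^*\otimes1$ on the left and by $(1\otimes r)\rho^*$ on the right. As $v_n$ and $r$ are intertwiners, this gives
\[
 \zeta_n\,zv_n^\flat=\gamma\tau_b\,v_n^\flat .
\]
Second, the element $\delta u$ of $B\otimes B$ equals $\gamma\tau_b^{-1}r\xi_b\xi_b^*r^*$ on block $(j,\jb)$, and vanishes on all other blocks $(l,\jb)$. Evaluate $\delta=(m\otimes1)(1\otimes\delta u)$ at the identity of block $i$, and take block $(k,\jb)$. The right side becomes $\gamma\tau_b^{-1}\sum_{n'}\zeta_{n'}v_{n'}^\flat(v_{n'}^\flat)^*$. Composing with $v_n^\flat$ gives
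\[
 zv_n^\flat=\gamma\tau_b^{-1}\sum_{n'}\zeta_{n'}\langle v_{n'}^\flat,v_n^\flat\rangle\,v_{n'}^\flat .
\]
Comparing coefficients, the $v_n^\flat$ are orthogonal, with $\langle v_n^\flat,v_n^\flat\rangle=\tau_b^2/\zeta_n^2$. In other words,
\[
 \langle v^\flat,v^\flat\rangle=\langle v,(z/\tau_b)^{-2}v\rangle\qquad\text{for all }v\in V_{ij}^k .
\]
The left side depends only on $\Delta$, and hence so does $z/\tau_b$.

We may therefore compute $z/\tau_b$ in the monoid built above from $\Delta$ and any weight. There $\tau_b=h_b$, and~\eqref{eq:z} shows that $z/\tau_b=\sqrt{d_id_j/d_k}$. Returning to the given monoid, speciality and Lemma~\ref{lem:dimension} give $D\sum_b\tau_b^2=1$ on each component. So $p_b=D\tau_b^2$ is a weight, and $(m,u)$ is the monoid of $(\Delta,p)$.
\end{proof}

Equation~\eqref{eq:p} explains the weight: when $\delta$ splits an arrow in two, the intermediate object is $b$ with probability $p_b$. By Lemma~\ref{lem:isometries}(iii), unitary isomorphisms of special Frobenius monoids are the $*$-isomorphisms that preserve $\Delta$ and $p$. Both earlier classifications are special cases.

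\begin{example}
If $B$ is commutative, we obtain a finite groupoid, as in~\cite{hvw}. Here $D$ is the order of an isotropy group, and composable arrows multiply as $m(e_i\otimes e_j)=\sqrt{p_{t(i)}/D}\,e_{ij}$. The correspondence stated in~\cite{hvw} does not record the weight, which matters as soon as a component has two objects.
\end{example}

\begin{example}\label{ex:double}
If $B=L(H)$, then $J$ consists of a single object and $h=1$. So $\delta(x)=wxw^*$ and $u=\xi\xi^*$ for an isometry $w$ with $(\xi^*\otimes1)w=1=(1\otimes\xi^*)w$. The maps $(w\otimes1)w$ and $(1\otimes w)w$ are proportional, and applying $1\otimes\xi^*\otimes1$ shows that they are equal. Thus $B$ is the \emph{double} of a special Frobenius monoid $(H,w^*,\xi)$ in $\FHilb$. This recovers Gogioso's theorem~\cite{gogioso}.
\end{example}

Between these extremes, Example~\ref{ex:fusion} gives a reversible effect for every unitary fusion category.

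\section{Frobenius monads}\label{sec:monads}

So far we have classified writer monads. This section shows that complex conjugation is the only source of other Frobenius monads on $\CP$, much as in Wigner's theorem.

Put $A^+=A$ and $A^-=A^\op$. These have the same underlying Hilbert space, and a map $A\to A'$ is completely positive if and only if it is so as a map $A^-\to A'^-$. A C*-algebra $B=B_+\oplus B_-$ therefore gives a dagger functor
\[
 T_B(A)=(A^+\otimes B_+)\oplus(A^-\otimes B_-),\qquad T_B(f)=f\otimes\id .
\]

\begin{theorem}\label{thm:wigner}
Every dagger functor $T\colon\CP\to\CP$ that has a left adjoint is unitarily isomorphic to some $T_B$.
\end{theorem}
\begin{proof}
Direct sums are biproducts in $\CP$. As $T$ preserves products, it is additive on morphisms. It is then monotone for the completely positive order, and so commutes with positive real scalars by rational approximation. Completely positive maps span all linear maps, so $T$ extends to a linear dagger functor on linear maps. Put $B=T(\C)$, regard $x\in A$ as a map $\C\to A$, and define
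\[
 \sigma\colon A\otimes B\to T(A),\qquad\sigma(x\otimes y)=T(x)(y).
\]
This is natural and preserves $*$. It is a unitary of Hilbert spaces, as one sees by applying $T$ to $x^\dag x'=\langle x,x'\rangle$ and to $\sum_e ee^\dag=\id$, where $e$ runs through an orthonormal basis. We have to identify the product of $T(A)$.

The kernels in $\CP$ are the inclusions of corners $eAe\subseteq A$, for projections $e$. Indeed, $fg=0$ if and only if $f^\dag(1)$ and $g(1)$ have orthogonal supports. As $T$ preserves kernels and isometries, Lemma~\ref{lem:isometries}(iii) shows that it sends a $*$-isomorphism onto a corner to another such map.

Take $A=\M_n$ with $n\ge2$. For each unit vector $\psi$, the map $\sigma(\psi\psi^*\otimes-)$ is a $*$-isomorphism from $B$ onto a corner. So $Q(x)=\sigma(x\otimes1)$ sends rank-one projections to projections. It preserves their orthogonality since $\sigma$ is unitary, and is therefore a Jordan $*$-homomorphism. It is unital because these corners span $T(\M_n)$. A Jordan $*$-homomorphism on $\M_n$ is the direct sum of a $*$-homomorphism and a $*$-anti-homomorphism~\cite{jr,kadison}. Hence any irreducible representation $\pi$ of $T(\M_n)$ acts on a space $(\C^n\otimes K_+)\oplus(\C^n\otimes K_-)$, with $\pi Q(x)=(x\otimes1)\oplus(x^{\mathsf T}\otimes1)$.

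Fix $y\in B$. For $\psi\ne0$, membership of the corner means that
\[
 \pi\sigma(\psi\psi^*\otimes y)=
 \begin{pmatrix}
 \psi\psi^*\otimes c_{++}(\psi)&\psi\psi^{\mathsf T}\otimes c_{+-}(\psi)\\
 \bar\psi\psi^*\otimes c_{-+}(\psi)&\bar\psi\psi^{\mathsf T}\otimes c_{--}(\psi)
 \end{pmatrix}.
\]
The left side is a polynomial of bidegree $(1,1)$ in $(\psi,\bar\psi)$. Its entries $f_1=\psi_1^2c_{+-}$ and $f_2=\psi_2^2c_{+-}$ satisfy $\psi_2^2f_1=\psi_1^2f_2$. So $\psi_1^2$ divides $f_1$, which forces $f_1=0$. At $\psi=(1,0,\dots,0)$, therefore, $c_{+-}$ vanishes for every $y$. As $y$ varies we obtain the whole corner, so one of $K_\pm$ is zero. Write $c$ for the remaining diagonal coefficient. The same argument shows that $\psi_1\bar\psi_1$ divides the polynomial $\psi_1\bar\psi_1c$, so $c$ is constant where $\psi_1\ne0$. By continuity and linearity, $\pi\sigma(x\otimes y)$ equals $x\otimes\pi_0(y)$ or $x^{\mathsf T}\otimes\pi_0(y)$, for an irreducible representation $\pi_0$ of $B$.

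As $\sigma$ is bijective, $\pi\mapsto\pi_0$ is a bijection between the blocks of $T(\M_n)$ and those of $B$. Sorting the latter by the two cases gives $B=B_+\oplus B_-$ such that $\sigma\colon T_B(\M_n)\to T(\M_n)$ is a $*$-isomorphism. The decomposition is independent of $n$, because $T$ sends the corner inclusion $\M_2\to\M_n$ to a multiplicative map, whereas $\M_2\to\M_n^\op$ is not multiplicative. For $n=1$ there is nothing to prove. Finally, $T$ sends the inclusions of the blocks of any $A$ to $*$-isomorphisms onto orthogonal corners, so $\sigma$ is a $*$-isomorphism for all $A$.
\end{proof}

\begin{corollary}\label{cor:twisted}
Up to unitary isomorphism, Frobenius monads on $\CP$ are the functors $T_B$ equipped with a Frobenius monoid $(B,m,u)$ in $\FHilb$ such that $u$ is a positive element of $B_+$ and $m$ restricts to completely positive maps
\[
 (B_\kappa)^\nu\otimes B_\nu\to B_{\kappa\nu},\qquad\kappa,\nu\in\{+,-\}.
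\]
The monad is special if and only if the monoid is. It has a strength if and only if $B_-=0$, and then the strength is unitary.
\end{corollary}
\begin{proof}
A Frobenius monad is adjoint to itself by~\eqref{eq:rotation}, so Theorem~\ref{thm:wigner} applies. By naturality for maps $\C\to A$, a natural transformation $T_B\to T_{B'}$ is $\id\otimes f$ for a completely positive $f\colon B\to B'$. As $\id\colon\M_2\to\M_2^\op$ is not completely positive, all the maps $\id\otimes f$ are completely positive precisely when $f$ preserves signs. Now
$T_B^2(A)=\bigoplus_{\kappa,\nu}A^{\kappa\nu}\otimes(B_\kappa)^\nu\otimes B_\nu$,
and on underlying Hilbert spaces the equations for the monad are those for the monoid. By naturality a strength must be the identity on $A\otimes A'\otimes B$, which is completely positive for all $A$ only if $B_-=0$.
\end{proof}

For example, $A\mapsto A\oplus A^\op$ is a special Frobenius monad without a strength. We can reduce the general case to Theorem~\ref{thm:main} by passing to a double cover.

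\begin{definition}
A \emph{conjugation} on a weighted finite quantum groupoid $(C,\Delta,p)$ consists of an involutive $*$-anti-automorphism $\theta$ of $C$ that satisfies $\Delta\theta=(\theta\otimes\theta)\Delta$ and preserves $p$, and a partition $O=O_+\sqcup O_-$ whose parts $\theta$ interchanges.
\end{definition}

\begin{theorem}\label{thm:monads}
Special Frobenius monads on $\CP$, up to unitary isomorphism, correspond bijectively to weighted finite quantum groupoids with a conjugation, up to isomorphism.
\end{theorem}
\begin{proof}
A special Frobenius monoid on $C$ is also one on $C^\op$. It has the same $\Delta$, since $\delta(x)=z\Delta(x)=\Delta(x)z$, and the same $p$ by~\eqref{eq:p}. So a $*$-anti-automorphism preserves the monoid if and only if it preserves $\Delta$ and $p$.

Given a special $B$ as in Corollary~\ref{cor:twisted}, put $C=\bigoplus_{\kappa,\nu}C_{\kappa,\nu}$ with $C_{\kappa,\nu}=(B_{\kappa\nu})^\nu$. Multiply these like $2$-by-$2$ matrices, using $m$ for the maps $C_{\kappa,\nu}\otimes C_{\nu,\omega}\to C_{\kappa,\omega}$. Applying $(-)^\omega$ turns these maps into those of the corollary, so they are completely positive. This is a monoid in $\CP$, with a copy of $u$ in each diagonal entry as its unit. It is special because $B$ is, and Frobenius by Lemma~\ref{lem:contraction}. The identity maps $C_{\kappa,\nu}\to C_{-\kappa,-\nu}$ form an involutive $*$-anti-automorphism $\theta$ that preserves it. Let $O_\kappa$ consist of the objects in $C_{\kappa,\kappa}$.

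Conversely, given $(C,\Delta,p)$ with a conjugation, let $C_{\kappa,\nu}$ be the sum of the blocks $j$ with $s(j)\in O_\kappa$ and $t(j)\in O_\nu$. The monoid of Theorem~\ref{thm:main} multiplies these like matrices. Put $B_\kappa=C_{\kappa,+}$, and use $\theta$ to identify $C_{\kappa,-}$ with $(B_{-\kappa})^-$. As $\theta$ preserves the monoid, the products with $\omega=+$ determine all others, and define a special monoid $B$ as in the corollary. These constructions are mutually inverse and respect isomorphisms.
\end{proof}

\section{Frobenius--Eilenberg--Moore algebras}\label{sec:fem}

The FEM-algebras of a Frobenius monad are the reversible handlers of its effect~\cite{hk15}. This section computes them for the monad $-\otimes B$ of a weighted finite quantum groupoid $(B,\Delta,p)$.

\begin{definition}
An \emph{action} on a finite-dimensional C*-algebra $A$ is a $*$-homomorphism $\alpha\colon A\to A\otimes B$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$ and $(\id\otimes\varepsilon)\alpha=\id$. A map $f$ between actions is \emph{covariant} when $\alpha'f=(f\otimes\id)\alpha$.
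\end{definition}

\begin{theorem}\label{thm:fem}
FEM-algebra structures on $A$ correspond bijectively to actions on $A$. The category of FEM-algebras is isomorphic to the category of actions and covariant completely positive maps.
\end{theorem}
\begin{proof}
Let $\alpha$ be an action. For blocks $q,q'$ of $A$, write $W_{qj}^{q'}$ for the components of its support, and $n_{qj}^{q'}$ for their dimensions. Coassociativity gives $\sum_{q'}n_{qi}^{q'}n_{q'j}^{q''}=\sum_kN_{ij}^kn_{qk}^{q''}$. Speciality of $B$ says that $\sum_{i,j}N_{ij}^kh_i^2h_j^2=h_k^2$. Define a central positive element $g\in A$ by $g_{q'}^2=\sum_{q,j}n_{qj}^{q'}h_j^2$. It is invertible as $\alpha$ is injective, and the two identities give
\[
 \sum_{q,j}n_{qj}^{q'}g_q^2h_j^2=g_{q'}^2 .
\]
By Lemma~\ref{lem:isometries}, the completely positive map
\begin{equation}\label{eq:handler}
 a_0^\dag(x)=(g\otimes h)\,\alpha(g^{-1}x)
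\end{equation}
is therefore an isometry. The algebra laws for $a_0$ are those of the action, transported along $x\mapsto gx$ and $x\mapsto hx$. So $a_0$ is an FEM-algebra by Lemma~\ref{lem:contraction}, and its support determines $\alpha$.

Conversely, let $a$ be an FEM-algebra. By Lemmas~\ref{lem:contraction} and~\ref{lem:isometries} we have $a^\dag(x)=y\alpha(x)$ for a $*$-homomorphism $\alpha$. Taking supports shows that $\alpha$ is coassociative. Then $(\id\otimes\varepsilon)\alpha$ is idempotent. It has the same support as $(\id\otimes u^\dag)a^\dag=\id$, so it multiplies each block by a nonzero scalar. Hence it is the identity, and $\alpha$ is an action.

We have to show that $a$ equals the algebra $a_0$ built from $\alpha$. Write $a_0^\dag(x)=y_0\alpha(x)$. Coassociativity of $a^\dag$ means that
\begin{equation}\label{eq:modulecocycle}
 (y\otimes1)\,(\alpha\otimes\id)(y)=(1\otimes z)\,(\id\otimes\Delta)(y),
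\end{equation}
and $y_0$ satisfies the same equation. By~\eqref{eq:handler}, $y_0$ commutes with $y$. So the positive operators on the left sides of these two equations all commute, and so do those on the right sides. Multiplying the equations and taking square roots shows that $y_1=\sqrt{yy_0}$ satisfies~\eqref{eq:modulecocycle} too. Thus $a_1^\dag(x)=y_1\alpha(x)$ is coassociative, and counital by the argument just used for $\alpha$. On block $q'$, the map $a_1a_1^\dag$ is the scalar
\[
 \sum_{q,j}\Tr\big(yy_0|_{W_{qj}^{q'}}\big).
\]
The corresponding sums for $y^2$ and $y_0^2$ are $1$. By the Cauchy--Schwarz inequality this scalar is at most $1$, with equality for all $q'$ only if $y=y_0$. So $\|a_1\|\le1$, and Lemma~\ref{lem:contraction} forces equality. Hence $a=a_0$.

Finally, morphisms of FEM-algebras are closed under daggers~\cite[Section~6]{hk15}. So $f$ is one precisely when $a'^\dag f=(f\otimes\id)a^\dag$. By~\eqref{eq:handler} this says that $x\mapsto g'^{-1}f(gx)$ is covariant. This rescaling is functorial, and bijective on completely positive maps.
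\end{proof}

\section{Quantum measurement}\label{sec:measurement}

In pure quantum theory, commutative special Frobenius monoids are orthonormal bases~\cite{cpv}, and their FEM-algebras are measurements~\cite[Section~7]{hk15}. Mixed states allow more. For a finite groupoid $G$, let $\C[G]$ be its C*-algebra: the arrows form a basis, undefined products are zero, and $g^*=g^{-1}$. It is a weak Hopf C*-algebra with $\Delta(g)=g\otimes g$, $\varepsilon(g)=1$ and $S(g)=g^{-1}$.

\begin{theorem}\label{thm:commutative}
Up to isomorphism, $G\mapsto\C[G]$ is a bijection from finite groupoids to commutative special Frobenius monoids in $\CP$. The FEM-algebras of $\C[G]$ are the C*-algebras with a grading $A=\bigoplus_{g\in G}A_g$ such that $A_g^*=A_{g^{-1}}$, and such that $A_gA_{g'}$ lies in $A_{gg'}$ when $gg'$ is defined and is zero otherwise.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}, $m$ is commutative if and only if $\Delta$ is cocommutative. In that case $s=t$, so the weight is unique. It is well known that a cocommutative weak Hopf C*-algebra is a groupoid algebra; here is the argument.

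By~\cite{cpv}, $\delta$ copies a basis of $B$. Hence the nonzero elements with $\Delta(g)=g\otimes g$ form a basis $G$. The set $G\cup\{0\}$ is closed under products and $*$. Write $1=\sum_{e\in G_0}c_ee$ with $c_e\ne0$. Then (Q1) says that $ee'=0$ for $e\ne e'$ in $G_0$ and that $c_ee^2=e$, whence $c_e=1$. As $*$ permutes $G_0$ and $e^*e\neq0$, these are orthogonal projections with sum $1$. So each $g\in G$ equals $ege'$ for unique $e,e'\in G_0$. The positive element $q=g^*g$ of $G$ has only finitely many powers, so it is a projection, and $qe'=q$. By~\eqref{eq:weakhopf} we have $qS(q)=e'$, and so $q=qe'=e'$. Likewise $gg^*=e$. Thus $G$ is a groupoid, determined by $\Delta$, and $B=\C[G]$.

Writing an action as $\alpha(x)=\sum_gx_g\otimes g$ identifies it with a grading, so Theorem~\ref{thm:fem} gives the last claim.
\end{proof}

The groupoid need not be abelian. For instance, the symmetric group on three letters gives a commutative reversible effect on $\C\oplus\C\oplus\M_2$. Measurement with $n$ outcomes corresponds to the groupoid with $n$ objects and one arrow between any two, for which $\C[G]=\M_n$. The following example covers this case, and confirms the suggestion in~\cite{hk15} that noncommutative monoids in $\FHilb$ model partial measurement.

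\begin{example}
Let $B=L(H)$ be the double of a special Frobenius monoid $H$, as in Example~\ref{ex:double}. By~\cite{vicary}, $H$ is a C*-algebra $\bigoplus_r\M_{n_r}$. For an action on $L(K)$, coassociativity makes the multiplicity of $\alpha$ equal to its own square, so $\alpha(x)=vxv^*$ for an isometry $v\colon K\to K\otimes H$. Choose its phase so that $(1\otimes\xi^*)v=1$. As in Example~\ref{ex:double}, $v^*$ is then an algebra in $\FHilb$. It satisfies~\eqref{eq:fem} by Lemma~\ref{lem:contraction}, which says that it is a right $*$-representation of $H$. So an FEM-algebra on $L(K)$ is a decomposition $K=\bigoplus_rK_r\otimes\C^{n_r}$. This is a projective measurement with outcomes $r$, together with an $n_r$-level quantum subsystem for each outcome.
\end{example}

\section{Conclusion}

We have classified the special Frobenius monads on completely positive maps, and the strong ones on quantum relations. In both cases they are quantum groupoids. Probabilities add only a distribution on objects, dropping strength adds only a conjugation, and the handlers of the strong probabilistic effects are the actions.

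Without speciality, Corollary~\ref{cor:twisted} still reduces monads to monoids, but we do not classify those. They include all fusion rings, regarded as nonnegative matrices, whether or not these come from a category. It would also be interesting to extend Theorem~\ref{thm:wigner} to quantum relations.

\begin{thebibliography}{99}
\bibitem{bklr} M.~Bischoff, Y.~Kawahigashi, R.~Longo, and K.-H. Rehren. \emph{Tensor categories and endomorphisms of von Neumann algebras}. Springer, 2015. arXiv:1407.4793.
\bibitem{bns} G.~B\"ohm, F.~Nill, and K.~Szlach\'anyi. Weak Hopf algebras I: integral theory and C*-structure. \emph{J. Algebra}, 221:385--438, 1999.
\bibitem{bs} G.~B\"ohm and K.~Szlach\'anyi. Weak Hopf algebras II: representation theory, dimensions, and the Markov trace. \emph{J. Algebra}, 233:156--212, 2000.
\bibitem{ck} A.~Chirvasitu and A.~Kornell. A new characterization of Kac-type discrete quantum groups. arXiv:2511.20958, 2025.
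\bibitem{chk} B.~Coecke, C.~Heunen, and A.~Kissinger. Categories of quantum and classical channels. arXiv:1305.3821, 2013.
\bibitem{cpv} B.~Coecke, D.~Pavlovi\'c, and J.~Vicary. A new description of orthogonal bases. \emph{Math. Structures Comput. Sci.}, 23:555--567, 2013.
\bibitem{gogioso} S.~Gogioso. Finite-dimensional quantum observables are the special symmetric dagger-Frobenius algebras of CP maps. In \emph{QPL 2022}. arXiv:2110.07074.
\bibitem{hayashi} T.~Hayashi. A canonical Tannaka duality for finite semisimple tensor categories. arXiv:math/9904073, 1999.
\bibitem{hb} C.~Heunen and S.~Boixo. Completely positive classical structures and sequentializable quantum protocols. arXiv:1210.0616, 2012.
\bibitem{hcc} C.~Heunen, I.~Contreras, and A.~S. Cattaneo. Relative Frobenius algebras are groupoids. \emph{J. Pure Appl. Algebra}, 217:114--124, 2013.
\bibitem{hk15} C.~Heunen and M.~Karvonen. Reversible monadic computing. \emph{Electron. Notes Theor. Comput. Sci.}, 319:217--237, 2015.
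\bibitem{hk16} C.~Heunen and M.~Karvonen. Monads on dagger categories. \emph{Theory Appl. Categ.}, 31:1016--1043, 2016.
\bibitem{hvw} C.~Heunen, J.~Vicary, and L.~Wester. Mixed quantum states in higher categories. In \emph{QPL 2014}. arXiv:1405.1463.
\bibitem{jr} N.~Jacobson and C.~E. Rickart. Jordan homomorphisms of rings. \emph{Trans. Amer. Math. Soc.}, 69:479--502, 1950.
\bibitem{kadison} R.~V. Kadison. Isometries of operator algebras. \emph{Ann. of Math.}, 54:325--338, 1951.
\bibitem{kornell:sets} A.~Kornell. Quantum sets. \emph{J. Math. Phys.}, 61:102202, 2020.
\bibitem{kornell:structures} A.~Kornell. Discrete quantum structures. arXiv:2004.04377, 2020.
\bibitem{longorehren} R.~Longo and K.-H. Rehren. Nets of subfactors. \emph{Rev. Math. Phys.}, 7:567--597, 1995.
\bibitem{longoroberts} R.~Longo and J.~E. Roberts. A theory of dimension. \emph{K-Theory}, 11:103--159, 1997.
\bibitem{mpo} A.~Ruiz-de-Alarc\'on, J.~Garre-Rubio, A.~Moln\'ar, and D.~P\'erez-Garc\'ia. Matrix product operator algebras II: phases of matter for 1D mixed states. arXiv:2204.06295, 2022.
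\bibitem{szlachanyi} K.~Szlach\'anyi. Finite quantum groupoids and inclusions of finite type. \emph{Fields Inst. Commun.}, 30:393--407, 2001.
\bibitem{double} K.~Szlach\'anyi. The double algebraic view of finite quantum groupoids. arXiv:math/0402151, 2004.
\bibitem{verdon} D.~Verdon. Covariant quantum combinatorics with applications to zero-error communication. arXiv:2302.07776, 2023.
\bibitem{vicary} J.~Vicary. Categorical formulation of finite-dimensional quantum algebras. \emph{Comm. Math. Phys.}, 304:765--796, 2011.
\bibitem{weaver} N.~Weaver. Quantum relations. \emph{Mem. Amer. Math. Soc.}, 215, 2012.
\bibitem{woronowicz} S.~L. Woronowicz. Tannaka--Krein duality for compact matrix pseudogroups. Twisted $SU(N)$ groups. \emph{Invent. Math.}, 93:35--76, 1988.
\end{thebibliography}

\appendix
\section{Proofs}

The two lemmas below prove Proposition~\ref{prop:weakhopf}. Note that (Q1) makes $E\otimes1$ and $1\otimes E$ commute, by taking adjoints.

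\begin{lemma}\label{lem:tohopf}
A finite quantum groupoid is a weak Hopf C*-algebra.
\end{lemma}
\begin{proof}
Put $I=\bigoplus_{a\in O}H_a$, $\xi=\sum_a\xi_a$ and $\varepsilon(x)=\xi^*x\xi$. Then $\lambda=(\xi^*\otimes1)E$ and $\rho=(1\otimes\xi^*)E$ are unitary intertwiners $I\boxtimes X\to X$ and $X\boxtimes I\to X$. For $X=I$ they agree, because they are proportional on each $H_a\boxtimes H_a$ and $\xi^*\lambda=\xi^*\rho$. Hence $(\varepsilon\otimes\id)\Delta(x)=\lambda\Delta(x)\lambda^*=x$, and
\[
 \varepsilon(xy_1)\varepsilon(y_2z)=\xi^*x\rho\Delta(y)\lambda^*z\xi=\varepsilon(xyz).
\]
Interchanging $\lambda$ and $\rho$ gives the two mirror equations.

With $c$ and $c'$ as in (Q3), define $S(x)$ on $H_j$ as $(1\otimes c'^*)(1\otimes x\otimes1)(c\otimes1)$. Then $(S(x)\otimes1)c=(1\otimes x)c$ and $c'^*(1\otimes S(x))=c'^*(x\otimes1)$. Put
\[
 \varepsilon_t(x)=\varepsilon(1_1x)1_2=\lambda(x\xi\otimes1),\qquad
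 \varepsilon_s(x)=1_1\varepsilon(x1_2)=(1\otimes\xi^*x)\rho^* .
\]
From (Q1) we get $\Delta(\varepsilon_t(x))=(\varepsilon_t(x)\otimes1)E$ and $\Delta(\varepsilon_s(x))=E(1\otimes\varepsilon_s(x))$. From $\lambda\rho^*=1$ on $I$ we get $\varepsilon_t(x)\xi=x\xi$ and $\xi^*\varepsilon_s(x)=\xi^*x$. Since $c$ and $c'$ are images of $\xi$ under intertwiners,
\begin{align*}
 (x_1S(x_2)\otimes1)c&=\Delta(x)c=\Delta(\varepsilon_t(x))c=(\varepsilon_t(x)\otimes1)c,\\
 c'^*(1\otimes S(x_1)x_2)&=c'^*\Delta(x)=c'^*\Delta(\varepsilon_s(x))=c'^*(1\otimes\varepsilon_s(x)).
\end{align*}
Cancelling $c$ and $c'$ gives the first two antipode axioms. For the third, use $(\xi^*\otimes1)\Delta(x)=x\lambda$ and (Q1) to compute
\[
 \varepsilon_s(x_1)\otimes x_2=(1\otimes x)(1\otimes\xi^*\otimes1)(1\otimes E)(E\otimes1)(1\otimes\xi\otimes1)=(1\otimes x)E .
\]
Applying both sides to $c$ gives $\varepsilon_s(x_1)S(x_2)=S(x)$.
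\end{proof}

\begin{lemma}\label{lem:fromhopf}
A weak Hopf C*-algebra is a finite quantum groupoid.
\end{lemma}
\begin{proof}
By~\cite[Sections~2 and~3]{bs}, the representations form a monoidal category with duals under $\boxtimes$, whose unit is the GNS representation $(I,\xi)$ of the positive functional $\varepsilon$. For $\lambda=(\xi^*\otimes1)E$, the counit law says that $\lambda\Delta(x)\lambda^*=x$. So $\lambda^*$ is an isometry, and $Y=\Delta(x)\lambda^*-\lambda^*x$ satisfies $Y^*Y=0$. Thus $\lambda^*\colon X\to I\boxtimes X$ is an intertwiner, and it is unitary because the dimensions agree. The same holds for $\rho$.

Endomorphisms of a monoidal unit commute, so $I=\bigoplus_{a\in O}H_a$ for a subset $O\subseteq J$. As $H_j\cong\bigoplus_aH_a\boxtimes H_j$ is irreducible, exactly one summand is nonzero, and likewise on the other side. This gives (Q2). By~\eqref{eq:zigzag}, the existence of duals is (Q3).
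\end{proof}

\end{document}
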